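# Replica Symmetry Breaking in a Magnetic Field in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that an Ising spin glass in a magnetic field needs more than three dimensions to break replica symmetry. We prove that two dimensions suffice if the couplings may be correlated. We construct bounded nearest-neighbor couplings on the square lattice for which, at low temperature and in a uniform field, the overlap distribution converges to two atoms and the states have Poisson–Dirichlet weights. The phase survives an independent random field of small, fixed strength on every site. With diagonal bonds, it also exists in a centered Gaussian field. The dimension cannot be lowered. The problem for independent, identically distributed couplings remains open.

## 1. Introduction

A magnetic field gives the sharpest test of the competing theories of spin glasses. Replica symmetry breaking (RSB) predicts that many states coexist below a de Almeida–Thouless (dAT) line [2]. The droplet theory predicts that any field destroys the ordered phase [3].

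Martín-Mayor, Ruiz-Lorenzo, Seoane and Young [1] reviewed the numerical evidence and reached two conclusions:

- In zero field and dimension $D=3$, the data favor RSB. The overlap distribution is non-trivial, the link overlap follows the spin overlap, and two variance ratios approach $2/3$.
- In a field, the lower critical dimension appears to exceed three.

Two dimensions look even less favorable. The predicted lower critical dimension for RSB in zero field is $5/2$ [4], and any random field destroys ferromagnetic order in the plane [5].

Rigorous results have advanced since then. Franz, Parisi and Ricci-Tersenghi [6] proved that the overlap fluctuates in a Gaussian field for long-range chains. Aronow, Lopatto, Marinari and Parisi [7] identified the local overlaps of the nearest-neighbor model in the limit $D\to\infty$. For short-range interactions at fixed $D$, the closest result is Chatterjee's [8]. He obtained RSB in the random-field ferromagnet, with two states and a field that vanishes as $N^{-1/2}$ in a system of $N$ spins. At fixed field strength that model has no RSB [9].

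Designed models with many states are known on expander graphs [10] and in some finite-dimensional settings [11]. Transitions in two dimensions with correlated couplings have been studied numerically and heuristically [12]. Here we determine the full limiting law of the global overlaps for a short-range model in $D=2$, in a field that does not vanish with the volume.

The result is stated in Sec. 1.3, and Sec. 2 explains the mechanism. We build the samples in Sec. 3 and renormalize them in Sec. 4. The overlaps are computed in Sec. 5. Section 6 completes the proof and discusses the phase diagram, and Sec. 7 concludes.

### 1.1 The model

We place $N=L^2$ spins $S_i=\pm1$ on a periodic square lattice, at temperature $T=1/\beta$, with

$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-\sum_i h_iS_i,\qquad |J_{ij}|\le1. \tag{1}$$

Couplings may vanish. We treat two cases.

- **(a)** The bonds join nearest neighbors, and $h_i=h+g_i$.
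- **(b)** The bonds join nearest or diagonal neighbors, and $h_i=g_i$.

The $g_i$ are independent and identically distributed (i.i.d.), and independent of the couplings. Their law is arbitrary, subject to

$$\mathbb E\,e^{2\beta|g_i|}\le1+e^{-\beta}. \tag{2}$$

This allows $g_i=0$, and it allows Gaussian fields of a small variance that does not depend on $L$. We write $\mathbb E$ for disorder averages and $\langle\cdot\rangle$ for thermal averages.

### 1.2 Observables

The spin and link overlaps of replicas $a,b$ are

$$q_{ab}=\frac1N\sum_iS_i^aS_i^b,\qquad Q_{ab}=\frac1{2N}\sum_{|i-j|=1}S_i^aS_j^aS_i^bS_j^b,$$

with each link counted once. The disorder-averaged law of $q=q_{12}$ is $P(q)$. With $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$, set

$$\chi_{SG}=\frac1N\sum_{i,j}\mathbb E\langle S_i;S_j\rangle^2,\qquad R_O=\frac{\mathbb E\langle O;O\rangle}{\mathbb E\langle O^2\rangle-(\mathbb E\langle O\rangle)^2}.$$

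The ratios measured in [1] are $R_{q^2}$ and $R_{\rm link}=R_{Q_{12}}$.

For $0<m<1$, the Poisson–Dirichlet weights ${\rm PD}(m)$ are the numbers $e^{-V_\alpha/m}$, normalized to sum to one. Here $(V_\alpha)$ is a Poisson process of intensity $e^V dV$. Multiplying the intensity by a constant does not change their law.

### 1.3 The result

**Theorem.** *In each of the cases (a) and (b) there are sizes $L_k\to\infty$, a law of the couplings for each size, and positive constants $T_0,c,C$ and $h_1<h_2$ with the following property. Let $T<T_0$, assume (2), and in case (a) let $h\in[h_1,h_2]$. Then there are numbers*

$$cT\le m\le CT<1,\qquad 0\le q_0\le q_1,\qquad Q_0<Q_1$$

*such that the array $(q_{ab},Q_{ab})_{a\ne b}$ converges in law, under $\mathbb E\langle\cdot\rangle$, to the following array.*

*Draw weights from ${\rm PD}(m)$, and let each replica choose a state independently with these weights. Two replicas have overlaps $(q_1,Q_1)$ if they choose the same state, and $(q_0,Q_0)$ otherwise.*

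*In case (a), $q_0<q_1$. In case (b), $q_0<q_1$ whenever $g_i$ is not constant.*

The law of the couplings does not depend on the temperature or on the fields.

**Corollary.** *Whenever $q_0<q_1$, the limiting overlaps are ultrametric and not self-averaging, the link overlap is an increasing function of the spin overlap, and*

$$P(q)\to m\,\delta_{q_0}+(1-m)\,\delta_{q_1},\qquad R_{q^2},\,R_{\rm link}\to\frac23,\qquad \frac{\chi_{SG}}N\to\frac{m(1-m)}3(q_1-q_0)^2 .$$

## 2. Why is RSB difficult in the plane? The role of codes

This section is informal and is not used in the proofs.

Two fixed configurations that differ on a finite fraction of the sites feel a random-field energy difference of order $L$. In $D=2$ no interface costs more than order $L$. RSB requires such configurations to have free energies within order one of each other.

We use two devices. The first is a hierarchy of random linear constraints. Each block shows only a short label to the outside, and its contents adapt to the fields separately for each label. The constraints make different labels select different labels in all the sub-blocks. Each level behaves like Derrida's random energy model [14], whose relation to random codes is well known [15].

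The second device carries labels over long distances. A ferromagnetic wire would be broken or pinned by the random field. We need a wire whose bit can be neither flipped nor read by a weak local perturbation. This is what a quantum code provides, and the plane can be read as the space-time of a one-dimensional circuit. We therefore borrow concatenation with local gates [16] and fault tolerance by error detection [17]. The resulting model is entirely classical. Its analysis is an exact tensor renormalization, in the spirit of [18], arranged so that all weights stay nonnegative. Positivity is what lets us treat unbounded fields.

## 3. Construction of the samples

Constants are chosen in this order: the geometric constants $K,b$ and the gap $\Delta$, then a large integer $k_0$, then a small $\eta$, and finally $T_0$. The letters $c,C$ denote positive constants independent of the level $k$, of $T$ and of the fields.

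### 3.1 Networks

A *network* is a finite collection of vertices drawn on a square grid. Each edge crosses a side shared by two squares and carries a bit. The edges at a vertex are its *legs*.

A *tile* is a vertex occupying one square. It restricts its legs to a non-empty affine space over $\mathbb F_2$, whose indicator is denoted by $I_v$. Wires, crossings, copies, sums modulo two and free ends are tiles, so every affine circuit can be drawn.

The other vertices are *sources*. They are either *seeds*, which occupy one square and have one leg, or *blocks*, which are square regions with several legs. Each source is surrounded by its own margin of ten squares. The margin is empty except for straight wires that prolong the legs.

### 3.2 The code

The planar surface code of distance 17 [20] provides linear spaces $\mathcal C_0\subset\mathcal C\subset\mathbb F_2^\kappa$ such that:

- $\mathcal C_0$ has index two in $\mathcal C$;
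- $\mathcal C_0$ and $\mathcal C^\perp$ are generated by words of weight at most four;
- all words of $\mathcal C\setminus\mathcal C_0$ and of $\mathcal C_0^\perp\setminus\mathcal C^\perp$ have weight at least 17.

Put $\mathcal C_1=\mathcal C\setminus\mathcal C_0$ and fix $\bar c\in\mathcal C_1$. The encoder and the code projector are

$$U(a,x)=|\mathcal C_0|^{-1/2}\,\mathbf 1[a\in\mathcal C_x],\qquad \Pi=UU^{\mathsf T}.$$

The matrix $\Pi$ is a product of commuting projectors. A generator $t$ of $\mathcal C^\perp$ contributes multiplication by $\mathbf 1[t\cdot a=0]$. A generator $d$ of $\mathcal C_0$ contributes the average over $a$ and $a+d$. Up to a constant, each projector is a circuit on at most four lines, which we call a *cell*. A *stage* applies all these cells in succession to $\kappa$ lines. We divide out the constants, so that a stage equals $\Pi$.

The *transversal version* of a tile with affine space $r+R$ has $\kappa$ lines for each leg. It imposes $\bar c_jr+R$ on the $j$th lines, for each $j$. These $\kappa$ constraints are also called cells. In a drawing, every line segment is assigned to a cell that it meets. Each tile of the drawing, crossings included, then belongs to at most two cells.

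**Lemma 1.** *Attach any number of stages to each leg of a transversal tile $v$, and close each leg with $U$. If at most four cells are replaced by arbitrary tensors, the result is a multiple of $I_v$. If none is replaced, the multiple is positive.*

*Proof.* Products of shifts $a\mapsto a+\alpha$ and signs $(-1)^{t\cdot a}$ span all matrices. An intact projector acts as $0$ or $1$ on a shifted and signed copy of $U$. By linearity it is enough to consider

$$\Sigma(x)=\sum_{a_l\in\mathcal C_{x_l}}(-1)^{\sum_lt_l\cdot a_l}\,\mathbf 1[(a_l+\alpha_l)_l\text{ satisfies the transversal tile}].$$

Here $l$ runs over the legs, and all $\alpha_l,t_l$ are supported in one set of at most 16 positions.

Let $\phi$ be a linear form vanishing on $R$. A nonzero term satisfies $\sum_l\phi_l(a_l+\alpha_l)=\phi(r)\bar c$. Thus $\sum_l\phi_l\alpha_l$ lies in $\mathcal C$, and by its small weight it lies in $\mathcal C_0$. Hence $\phi(x)=\phi(r)$, and $\Sigma$ vanishes outside $r+R$.

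For $p\in R$ and $d\in\mathcal C$, the change $a_l\mapsto a_l+p_ld$ preserves the constraint. It multiplies the sign by $(-1)^{d\cdot\tau}$, where $\tau=\sum_lp_lt_l$. Taking $d\in\mathcal C_0$ shows that $\Sigma\equiv0$ unless $\tau\in\mathcal C_0^\perp$. In that case $\tau\in\mathcal C^\perp$ by its small weight, and $d=\bar c$ gives $\Sigma(x+p)=\Sigma(x)$.

With no replacement all terms are nonnegative, and $a_l=r_l\bar c$ contributes. ∎

### 3.3 The hierarchy

Set $M_0=1$ and, for $k\ge1$,

$$M_k=2(k+k_0)^{\lceil2/\gamma\rceil},\qquad n_k=M_k^4,$$

where $\gamma>0$ is the constant of Lemma 3. A block of level $k$ has $M_k$ legs, whose bits form its *label*. A block of level 0 is just a seed of level 0.

A network of level $k+1$ is turned into one of level $k$ by dividing each square into $K\times K$ squares. Each edge becomes a *cable* of $\kappa$ lines passing through six stages, three on either side. Each vertex becomes a *core*:

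- A tile becomes its transversal version.
- A seed becomes a seed of level $k$ followed by an encoder.
- A block becomes $b^2$ blocks of level $k$, called its *children*, together with $n_{k+1}$ seeds of level $k$. Write $y$ for the children's labels and $z$ for the seed bits. A circuit imposes
$$\Phi(y,z)=(0,x)\in\mathbb F_2^{n_{k+1}/2}\times\mathbb F_2^{M_{k+1}},$$
and each bit of $x$ enters an encoder.

The map $\Phi$ is a uniformly random affine map, conditioned to be onto as a function of $z$. These maps are independent for different blocks. Apart from them, sources of the same kind and level are drawn as translates of each other.

Choose $K\ge5$ large enough for the first two drawings to fit, and put $b=K+1$. The children are arranged in a $b\times b$ array. Since crossings are allowed, everything else fits in corridors of width $O(n_{k+1})$. The side $\ell_k$ of a block, measured in squares of its own level, therefore satisfies

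$$K\ell_{k+1}=b\,\ell_k+O(n_{k+1}),\qquad \ell_k\asymp(1+1/K)^k .$$

We use two consequences. A core of level $k+1$ has at most $C(3/2)^k$ squares. Also, the fraction $\vartheta_k$ of a level-$k$ block not covered by its children is summable in $k$, so the blocks of level 0 have density bounded below.

The $k$th sample starts from one block of level $k$ and its margin, with the wires terminated by free ends. We expand it down to level 0. Each seed of level 0 receives an independent bias $u$, uniform on $[\eta,2\eta]$.

### 3.4 From networks to spins

Each square of level 0 becomes a lattice patch of fixed size, and empty squares contain uncoupled spins. For each tile we need a Hamiltonian, or *gadget*, with the following property at $g=0$. It has exactly one ground state for each allowed assignment of its leg spins, and all other configurations cost at least $\Delta\in(0,1]$. Such constructions are standard [19], and we give the versions needed here.

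**Case (a).** Each leg carries one spin. Write the tile as a circuit of AND and NOT gates whose output is forced to be true, and remove crossings by planar crossover circuits [21]. In $0/1$ variables, the penalty $st-2sw-2tw+3w$ enforces $w=s\wedge t$. This gives a planar Ising model with local fields.

Replace each of its spins by a tree of lattice sites with bonds $\pm1$. Choose the signs so that the two satisfied configurations of the tree have zero magnetization. (A leg site belongs to two trees and is counted in one.) Realize each coupling by a bond between trees, and each local field by a bond to an extra site. Multiply these last two kinds of bonds by a small factor.

Take $h_2$ so small that breaking a tree never pays, and set $h_1=h_2/2$. Then take the factor so small that the extra sites point up. The uniform field has no effect on satisfied trees, so the gap is uniform in $h\in[h_1,h_2]$.

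**Case (b).** Each leg carries two spins, whose product is the bit. A parity check then involves an even number of spins, at most eight. It is enforced by the pair interaction

$$\Big(\sum_i\pm S_i-2S'-4S''\Big)^2,$$

where $S',S''$ are auxiliary spins and the signs select the parity. Replace spins by ferromagnetic trees and scale down the interactions as before. Trees cross along the diagonals of a plaquette. On each edge of the network we insert one more gadget, which equates the products of the two pairs at its ends.

In both cases a seed contains a *marked link* $ij$, with $S_iS_j=(-1)^z$ and $J_{ij}=u/2$. In case (a), $i$ lies on the tree of the leg and $j$ is an extra site. In case (b), $i$ and $j$ are the two leg spins. The two low-energy states of a seed have weights $e^{-\beta uz}$.

## 4. Renormalization of the thermal and field noise

In this section the couplings are fixed and $\mathbb E$ averages over $g$. All bounds are uniform in the couplings.

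### 4.1 Noisy networks

In a *noisy network*, each edge has a finite index set containing $0$ and $1$. Its other values are called *spurious*. Each vertex has a nonnegative tensor $A_v$, and a configuration of indices has weight $\prod_vA_v$. For a tile we require $A_v=I_v+F_v$ with $F_v\ge0$, where $I_v$ vanishes on spurious indices. For a source we put $F_v=A_v$.

A *pattern* $(\mathcal V,\mathcal E)$ consists of a set of vertices and a set of edges with both ends in $\mathcal V$. Its *faults* are the edges of $\mathcal E$ and the tiles of $\mathcal V$ not touched by $\mathcal E$. Its weight $w(\mathcal V,\mathcal E)$ is $\prod_{v\in\mathcal V}F_v$, summed over a spurious value on each edge of $\mathcal E$ and, independently, over a binary value on every other leg. We say that $\mathbf H(\varepsilon,B)$ holds if every pattern satisfies

$$\mathbb E\,w(\mathcal V,\mathcal E)\le\varepsilon^{\#\text{faults}}\,B^{\#\text{sources in }\mathcal V}. \tag{3}$$

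The spin system gives a noisy network of level 0. Assign each site's field to one gadget, and replace $e^{\beta g_iS_i}$ by $e^{\beta(g_iS_i+|g_i|)}\in[1,e^{2\beta|g_i|}]$. After summing over its inner spins, a gadget equals its ideal tensor plus a nonnegative remainder. The remainders are independent. By (2), each has expected total weight at most $Ce^{-\beta\Delta}$.

In case (a) no spurious indices are needed. In case (b), the ideal part of an edge gadget factors through one bit. We pass its remainder through spurious indices, namely the values of the spin pair at one end. Thus $\mathbf H(\varepsilon_0,B_0)$ holds with $\varepsilon_0=Ce^{-\beta\Delta}$ and $B_0=C$. Seeds satisfy

$$A(z)\ge e^{-\beta uz},\qquad \mathbb E\sum_{z=0,1}\big(A(z)-e^{-\beta uz}\big)\le\varepsilon_0. \tag{4}$$

The binary entries of a block tensor are denoted by $Z(x)$. We always normalize blocks so that $\sum_xZ(x)=1$.

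### 4.2 One step

**Lemma 2.** *Suppose that the noisy network of level $k$ satisfies $\mathbf H(\varepsilon,B)$ with $\varepsilon\le1\le B$, and that its seeds have binary entries at least $e^{-2\beta\eta}$. Put*

$$\Lambda=B^{\,n_{k+1}+b^2}\exp\big(C(3/2)^k+2\beta\eta\,n_{k+1}\big).$$

*Then the network can be rewritten exactly as a noisy network of level $k+1$ satisfying $\mathbf H(\Lambda^2\varepsilon^2,CB)$. Moreover:*

*(i) The binary entries of a seed increase, by an expected amount at most $CB\varepsilon$.*

*(ii) A block has $Z(x)\propto Z^0(x)(1+\rho(x))$, where $\rho\ge0$, $\mathbb E\max_x\rho(x)\le\Lambda\varepsilon$, and*

$$Z^0(x)=\sum_{\Phi(y,z)=(0,x)}\ \prod_{i=1}^{b^2}Z_i(y_i)\prod_{j=1}^{n_{k+1}}A_j(z_j). \tag{5}$$

*Proof.* **Splitting a cable.** A cable is a matrix $W$ between the indices at its two ends. Expand each tile as $I+F$. Classify each edge, including those at the ends, as binary or spurious. The term with no fault is $\Pi$.

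A single fault involves at most two adjacent tiles, hence at most four cells. Let $X$ be the sum of the single-fault terms touching the first stage, and $Y$ the sum of those touching the last stage. By Lemma 1, the other single-fault terms sum to $\zeta\Pi$ with $\zeta\ge0$. Therefore

$$W=(1+\zeta)\Pi+X+Y+W_2,$$

where $W_2$ collects the terms with at least two faults.

The middle stages are intact in $X$ and $Y$. Hence $X=X\Pi$ and $Y=\Pi Y$, and $XY$ is exactly the sum of the terms with one fault at each end. In particular $XY\le W_2$ entrywise. It follows that

$$\frac W{1+\zeta}=\Big[\Big(\Pi+\frac X{1+\zeta}\Big)U\Big]\Big[U^{\mathsf T}\Big(\Pi+\frac Y{1+\zeta}\Big)\Big]+W_*, \tag{6}$$

where

$$0\le W_*=\frac1{1+\zeta}\Big(W_2-\frac{XY}{1+\zeta}\Big)\le W_2 .$$

The index shared by the two brackets is the binary index of the new edge. Its spurious indices are the column indices of $W_*$. For these, the left or lower vertex receives the factor $W_*$, and the other vertex receives the identity. Define each new tensor by contracting a core with these factors. This is an exact rewriting, up to an overall constant.

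**Tiles.** Consider the binary entries of a new tile. By Lemma 1, the terms with at most one fault sum to a multiple of $I_v$. By positivity, the multiple is at least that of the fault-free term. Divide the tensor by it. Then $A'_v=I_v+F'_v$, and the binary entries of $F'_v\ge0$ are bounded by a constant times the terms with at least two faults.

**Sources.** Up to a deterministic constant, the fault-free term of a seed is the old seed, and that of a block is (5). Since $\Phi$ is onto in $z$,

$$Z^0(x)\ge e^{-2\beta\eta\,n_{k+1}}\quad\text{for every }x. \tag{7}$$

All other terms are nonnegative and contain a fault. In a region of $s$ squares there are at most $C^s$ patterns. The term of a pattern has total weight at most $C^sw(\mathcal V,\mathcal E)$, because the entries of $I$ and $U$ are at most one. Together with (3) and (7), this proves (i) and (ii).

**The new bound.** Take a new pattern with $f$ faults. Blocks not touched by its edges have weight one and can be dropped. Expand the remaining tensors, using $W_*\le W_2$ and $\zeta\ge0$.

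Each term comes from one old pattern. It has at least two faults in the cable of each new faulty edge. It also has at least two faults in the core or adjacent cable ends of each new faulty tile. These regions are disjoint, so it has at least $2f$ faults.

Counting patterns, counting old sources and normalizing cost at most $\Lambda$ for each new tile or block, and at most $CB$ for each new seed. There are at most $2f$ such tiles and blocks. This gives (3) with $\Lambda^2\varepsilon^2$ and $CB$. ∎

### 4.3 Iteration and locality

Iterating gives $B_k\le C^{k+1}$ and

$$2^{-k-1}\log\varepsilon_{k+1}=\log\varepsilon_0+\sum_{j\le k}2^{-j}\log\Lambda_j .$$

Choose $\eta$ so that $2\eta\sum_j2^{-j}n_{j+1}\le\Delta/4$. The other contributions to the series converge and do not depend on $\beta$. For small $T$ the right side is therefore at most $-\beta\Delta/2$, and

$$\Lambda_k\varepsilon_k\le\delta_k:=\exp(-\beta\Delta\,2^{k-1}). \tag{8}$$

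Because (6) has nonnegative terms, it also gives a way to sample the spins. Given the indices at level $k+1$, first sample each core and its cable ends according to the terms of its new tensor. Then sample the inside of each cable given its ends. The choices within each step are independent. Repeating this down to the spins produces the Gibbs measure exactly.

Both the new tensors and this sampling rule involve only adjacent vertices, and distances shrink by $K$ at each level. The spins of a level-$k$ block therefore depend only on the level-$k$ indices and the disorder in that block and its margin. Let $\mu(\cdot\,|x)$ be their law when the wires in the margin carry the label $x$. We obtain two facts.

- Within a block, the children's pairs $(Z_i,\mu_i)$ are i.i.d., and so are the seed tensors. The children, the seeds and $\Phi$ are mutually independent.
- Let $P(y|x)$ be the fraction of (5) contributed by $y$. Restricted to the children, $\mu(\cdot\,|x)$ is within total variation $\rho(x)$ of
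$$\sum_yP(y|x)\bigotimes_i\mu_i(\cdot\,|y_i). \tag{9}$$

## 5. Equilibrium study of the overlap

### 5.1 The Parisi parameter

For a seed of level $k$, let $G_k=\log(A(0)/A(1))$. By (4), (8) and Lemma 2(i), these gaps converge along a nested sequence of seeds to a variable $G$, and

$$\mathbb E|G_k-G|\le2\delta_k,\qquad \mathbb E|G-\beta u|\le3\delta_0. \tag{10}$$

For small $T$, therefore, $|G-\beta u|\le1$ with probability at least $0.99$.

The law of $G$ has a non-atomic part. Indeed, cables contain only tiles, so the seed tensor is an affine function of $e^{-\beta u}$ with coefficients independent of $u$. Given $g$, the variable $e^G$ is a Möbius function of $e^{-\beta u}$, hence constant or injective. If it were almost surely constant, the event $|G-\beta u|\le1$ would have probability at most $2/(\beta\eta)$.

Let $s(t)$ be the entropy of a bit with odds $e^t$. Define $m$ as the unique positive solution of

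$$\mathbb E\,s(mG)=\tfrac12\log2. \tag{11}$$

For small $T$ we have

$$0.99\,s(3m\beta\eta)\le\tfrac12\log2\le0.01\log2+s(m\beta\eta/2).$$

Thus $m\beta\eta$ lies between two positive absolute constants. In particular $m\asymp T$, and we may assume $m\le1/2$. Also, for every $k$, the variable $mG_k$ lies in a fixed compact subset of $(0,\infty)$ with probability at least $0.9$.

### 5.2 One level of the hierarchy

For each block define the tilted law of its label, $\nu(x)\propto Z(x)^m$. Fix a block of level $k\ge1$, and write $M=M_k$ and $n=n_k$. Condition on its children. Put $\bar\nu=\bigotimes_i\nu_i$ and $\nu^0(x)\propto Z^0(x)^m$.

**Lemma 3.** *There are $C,\gamma>0$, independent of $k_0$ and $\eta$, such that the following holds for large $k_0$ and small $T$. All laws are averaged over the seeds and $\Phi$.*

*(i) Draw $x\sim\nu^0$, then $y,y'$ independently from $P(\cdot\,|x)$. The law of $(y,y')$ is within total variation $CM^{-\gamma}$ of the law of $(y,y)$ with $y\sim\bar\nu$.*

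*(ii) If $y,y'$ are drawn using two independent labels, their law is within $CM^{-\gamma}$ of $\bar\nu\otimes\bar\nu$.*

*Proof.* We may drop the conditioning on $\Phi$, which fails with probability at most $2^{M-n/2}$. Then affinely independent points, and in particular any two distinct points, have independent uniform images.

Let $G^{(j)}$ be the gaps of the seeds, and let $\pi_j(z_j)\propto e^{-mG^{(j)}z_j}$ be probability laws. For a *state* $\omega=(y,z)$ put

$$\pi(\omega)=\bar\nu(y)\prod_j\pi_j(z_j)=2^{-n/2}n^{-1/2}e^{-V(\omega)},$$

which defines $V(\omega)$. Call $\omega$ *accepted with label $x$* if $\Phi(\omega)=(0,x)$. After rescaling, $Z^0(x)$ is the sum of $e^{-V/m}$ over these states. Let $\lambda_y$ be $\sqrt n$ times the law of $V$ under $\pi(\cdot\,|y)$. For $f\ge0$,

$$\mathbb E_\Phi\sum_{\omega\text{ accepted}}f(y,V)=\sum_y\bar\nu(y)\int f(y,V)\,e^V\lambda_y(dV). \tag{12}$$

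For a specified label, the right side is multiplied by $e^{-\bar M}$, where $\bar M=M\log2$. Given the image of one state, the same expression bounds the sum over the other states.

**Density of states.** Under $\pi$, the variable $-\sum_j\log\pi_j(z_j)-\frac n2\log2$ has mean

$$\xi=\sum_js(mG^{(j)})-\tfrac n2\log2$$

and some variance $\sigma^2\le Cn$. Its summands have uniformly bounded third moments. By (10) and (11), $|\mathbb E\xi|\le1$ for small $T$. Hoeffding's inequality shows that

$$\sigma^2\ge cn,\qquad \xi^2\le\tfrac18\sigma^2\log M,$$

except with probability $CM^{-\gamma}$. We may take $\gamma\le1/8$. Fix seeds satisfying these bounds, and put

$$\theta=\sqrt{\frac n{2\pi\sigma^2}}\;e^{-\xi^2/2\sigma^2}\in[cM^{-1/16},C].$$

Call $y$ *typical* if $-\log\bar\nu(y)\le(b^2+1)M$. The other $y$ have total mass at most $e^{-M}$. Since $n=M^4$, the Berry–Esseen theorem gives, for intervals $\mathcal I$,

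$$\begin{aligned}\lambda_y(\mathcal I)&\le C(1+|\mathcal I|)&&\text{for all }y\text{ and }\mathcal I,\\ \lambda_y(\mathcal I)&=\theta|\mathcal I|+O(1)&&\text{for typical }y\text{ and }\mathcal I\subset[-M,M].\end{aligned} \tag{13}$$

**The main contribution.** Let $a=\sqrt M$, $\mathcal W=[a,\bar M-a]$ and $\bar s=\theta|\mathcal W|\ge cM^{15/16}$. Define

$$\mathsf S=\sum_{\omega\text{ accepted},\,V\in\mathcal W}e^{-V}\delta_y.$$

We write $\|\cdot\|$ for the total variation norm. Equations (12), (13) and pairwise independence give

$$\|\mathbb E_\Phi\mathsf S-\bar s\,\bar\nu\|\le C,\qquad \|\mathbb E_\Phi(\mathsf S\otimes\mathsf S)-\mathbb E_\Phi\mathsf S\otimes\mathbb E_\Phi\mathsf S\|\le Ce^{-a}. \tag{14}$$

Identify $\mathsf S$ with a measure on the diagonal $y=y'$. We compare it with

$$\mathsf T=\sum_xZ^0(x)^m\,P(\cdot\,|x)\otimes P(\cdot\,|x).$$

Call an accepted state with $V\in\mathcal W$ *dominant* if the other states with its label have total weight at most $e^{-a/2}e^{-V/m}$. The expected number of these competitors with $V'\le V+a/2$ is at most $Ce^{-a/2}$. The remaining competitors have expected relative weight at most

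$$\sup_y\int_{V'>V+a/2}e^{V'-\bar M}e^{-2(V'-V)}\lambda_y(dV')\le Ce^{-3a/2}.$$

So an accepted state in the window fails to be dominant with probability at most $Ce^{-a/2}$.

A label with a dominant state contributes at most $Ce^{-a/2}e^{-V}$ to $\|\mathsf T-\mathsf S\|$. For the other labels we use the subadditivity of $t\mapsto t^m$ and split their states into four groups.

1. With probability at least $1-Ce^{-a}$, no accepted state has $V<-a$.
2. The states with $|V|\le a$ or $\bar M-a\le V\le\bar M$ give $\sum e^{-V}$ a mean of at most $Ca$.
3. The non-dominant states in $\mathcal W$ give it a mean of at most $CMe^{-a/2}$.
4. For each label, the states with $V>\bar M$ give $Z^0(x)$ a mean of at most $Ce^{-\bar M/m}$. By Jensen's inequality, the $m$th powers of these contributions have total mean at most $C$.

By Markov's inequality and (14), outside an event of probability $CM^{-1/8}$,

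$$\|\mathsf T-\mathsf S\|\le M^{5/8},\qquad \big|\,\|\mathsf S\|-\bar s\,\big|\le C.$$

Then $\mathsf T/\|\mathsf T\|$ is within $CM^{-5/16}$ of $\mathsf S/\bar s$. The exceptional event contributes $O(M^{-1/8})$ to first and second moments, because $\mathbb E_\Phi(\|\mathsf S\|/\bar s-1)^2\le C/\bar s^2$.

The law in (i) is the mean of $\mathsf T/\|\mathsf T\|$. The law in (ii) is the mean of the product of its two marginals. Both claims now follow from (14). ∎

### 5.3 The two values of the overlap

We define two disorder-averaged laws for a pair of replicas of a level-$k$ block. Under $\mathcal P_1^k$, both replicas are drawn from $\mu(\cdot\,|x)$ with the same label $x\sim\nu$. Under $\mathcal P_0^k$ they use independent labels.

Combine (8), (9), Lemma 3 and the independence of the children. For $\alpha=0,1$, the restriction of $\mathcal P_\alpha^k$ to the children is within total variation

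$$e_k=CM_k^{-\gamma}+C\delta_{k-1}\quad\text{of}\quad(\mathcal P_\alpha^{k-1})^{\otimes b^2}. \tag{15}$$

Let $q_\alpha^k$ and $v_\alpha^k$ be the mean and variance of the block's spin overlap under $\mathcal P_\alpha^k$. Then

$$|q_\alpha^k-q_\alpha^{k-1}|\le C(e_k+\vartheta_k),\qquad v_\alpha^k\le b^{-2}v_\alpha^{k-1}+C(e_k+\vartheta_k).$$

The errors are summable. Hence the overlap converges in probability under $\mathcal P^k_\alpha$ to a constant $q_\alpha$. The fraction of links that cross the boundary of a child is also summable, so the link overlap converges in the same way to a constant $Q_\alpha$.

For a spin or link variable $O$,

$$\mathcal P_0^k(O^1O^2)\ge0,\qquad \mathcal P_1^k(O^1O^2)-\mathcal P_0^k(O^1O^2)=\mathbb E\,{\rm Var}_{x\sim\nu}\,\mu(O|x)\ge0. \tag{16}$$

Take $O$ to be the marked link of a block of level 0. At $k=0$, (4) shows that $\mu(O|x)$ is close to $(-1)^x$ with high probability. By Sec. 5.1, both values of $\nu$ are bounded below with probability at least $0.9$. The difference in (16) is therefore at least an absolute constant $c_0$.

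Choose $k_0$ large, and then $T_0$ small, so that $\sum_ke_k<c_0/8$. By (15), the difference stays above $c_0/2$ at every level. These marked links have positive density, and all other links contribute nonnegatively. Thus $Q_0<Q_1$.

In case (a) the same argument applies to the spin $S_i$ of the marked link and gives $q_0<q_1$.

### 5.4 Structure of the equilibrium $P(q)$

Consider the $k$th sample. By (3) and (8), its outer wires are free of faults with probability tending to one. Up to a vanishing error, its Gibbs measure on the children is then obtained in two steps. We choose an accepted state $\omega$ with probability proportional to $e^{-V(\omega)/m}$, and we sample from $\bigotimes_i\mu_i(\cdot\,|y_i)$. The children cover all but a vanishing fraction of the sample.

**Local limit.** Write $p_j=\min_z\pi_j(z)$. The squared modulus of the characteristic function of $V$, given $y$, is

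$$\prod_j\big[1-4p_j(1-p_j)\sin^2(t\,mG^{(j)}/2)\big].$$

For small $|t|$ this is at most $e^{-cnt^2}$, by the variance and third-moment bounds. For $t$ in a compact set not containing zero, it is at most $e^{-c'n}$ with probability tending to one. This follows from (10), the uniform law of large numbers and the non-atomic part of $G$.

Fourier inversion, as in the non-lattice local limit theorem, now sharpens (13). For each bounded interval, $\lambda_y(\mathcal I)-\theta|\mathcal I|\to0$ in probability, uniformly over typical $y$. Since $\xi/\sqrt n$ is tight, $\theta$ is tight in $(0,\infty)$. We may therefore condition on the seeds and children, and argue along subsequences on which $\theta$ converges.

**Poisson limit.** We compute the factorial moments of the numbers of accepted states with $V$ in fixed bounded intervals. Affinely independent states are accepted independently, so we only need to show that dependent tuples are negligible.

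In a dependent tuple of distinct states, choose a maximal affinely independent subset, of size $r$. Some other member is the sum of an odd number, at least three, of its elements. The expected number of such accepted tuples is at most a constant times

$$n^{r/2}\max\;\pi^{\otimes r}\big(V(\text{the odd sum})\le C\big), \tag{17}$$

where the maximum is over the possible sums.

In such a sum, bit $j$ takes its less likely value with probability at least that for a sum of three, which is

$$p_j+2p_j(1-p_j)(1-2p_j)\le3p_j .$$

Thus $-\sum_j\log\pi_j(z_j)$ dominates a sum of independent nonnegative variables with bounded second moments. By Sec. 5.1, the mean of that sum is at least $\frac n2\log2+cn$ with probability tending to one. The lower-tail Chernoff bound makes the probability in (17) exponentially small in $n$. The dependent tuples are then also negligible in the product of the intensities, where they have smaller weight.

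The accepted values of $V$ therefore converge to a Poisson process of intensity $\theta e^VdV$. By (12) and (13), the mean number of states below $-t$ is at most $Ce^{-t}$. So is the mean weight $\sum e^{-V/m}$ of the states above $t$. Hence the normalized weights converge to ${\rm PD}(m)$.

**Overlaps of the states.** Fix $\epsilon>0$. Let $f_1(y)$ be the probability that two replicas with children's labels $y$ have overlaps farther than $\epsilon$ from $(q_1,Q_1)$. Define $f_0(y,y')$ similarly for labels $y,y'$ and the values $(q_0,Q_0)$. By Sec. 5.3,

$$\mathbb E\,\bar\nu(f_1)\to0,\qquad \mathbb E\,(\bar\nu\otimes\bar\nu)(f_0)\to0.$$

By (12) and (13), the sum of $f_1$ over accepted states with $|V|\le t$ has conditional mean at most $C_t\,\bar\nu(f_1)$. By pairwise independence, the sum of $f_0$ over distinct pairs of such states has conditional mean at most $C_t(\bar\nu\otimes\bar\nu)(f_0)$. Letting $k\to\infty$ and then $t\to\infty$ proves the convergence stated in the theorem.

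## 6. Results in a magnetic field

**Susceptibilities.** For ${\rm PD}(m)$ weights $w_\alpha$, the sums $Y_r=\sum_\alpha w_\alpha^r$ have the standard moments

$$\mathbb EY_2=1-m,\qquad \mathbb EY_3=\tfrac12(1-m)(2-m),\qquad \mathbb EY_2^2=\tfrac13(1-m)(3-2m).$$

Consequently

$$\frac{\chi_{SG}}N=\mathbb E\langle q_{12}^2-2q_{12}q_{13}+q_{12}q_{34}\rangle\to\frac{m(1-m)}3(q_1-q_0)^2. \tag{18}$$

The same formula holds for links, with $Q_1-Q_0$ in place of $q_1-q_0$.

**The spin overlap in case (b).** It remains to prove $q_0<q_1$ when $g_i$ is not constant. Replace $g_j$ by an independent copy $g_j'$, and put $t=\tanh\beta(g_j'-g_j)$. This multiplies the Gibbs weights by $1+tS_j$. For any observable $O$, the new covariance satisfies

$$(1+t\langle S_j\rangle)\langle S_i;O\rangle'=\langle S_i;O\rangle+t\langle S_iS_j;O\rangle-t\langle S_i\rangle'\langle S_j;O\rangle .$$

The conditional mean of $t^2$ given $g_j$ is bounded below. Therefore

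$$\mathbb E\langle S_iS_j;O\rangle^2\le C'\big(\mathbb E\langle S_i;O\rangle^2+\mathbb E\langle S_j;O\rangle^2\big),$$

with $C'$ independent of $L$. Applying this twice bounds the link susceptibility by a constant times $\chi_{SG}$. Since $Q_0<Q_1$, (18) forces $q_0<q_1$. This completes the proof of the theorem. ∎

**Proof of the corollary.** In the limit, the thermal probability of the larger overlap is $Y_2$, which has variance $m(1-m)/3>0$. Both ratios converge to

$$\frac{\mathbb E[Y_2(1-Y_2)]}{m(1-m)}=\frac23 .$$

The other statements follow from (18) and the form of the limiting array. ∎

**The phase diagram.** We record three consequences.

- *There is a transition in a field.* Take case (a) with $g=0$ and $h\in[h_1,h_2]$. For $T<T_0$, $\chi_{SG}$ is proportional to $N$. For $4\tanh\beta<1$ it is bounded, by Dobrushin's criterion. It is also bounded for $h>4$ and small $T$. The RSB phase can thus be left by heating or by raising the field, as across a dAT line.
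- *The dimension is optimal.* In $D=1$, bounded finite-range couplings give transfer matrices with a projective contraction rate independent of the fields. Correlations then decay exponentially, and $\chi_{SG}$ is bounded at every $T>0$.
- *Short range and Gaussian fields do not force replica symmetry.* Case (b) shows that the theorem of [9] fails without ferromagnetism. A recent preprint [13] claims overlap concentration for i.i.d. couplings in every dimension. Our theorem does not contradict that statement, but it shows that any proof must use more about the couplings than their range and size.

## 7. Conclusions

We have proved that the nearest-neighbor Hamiltonian (1) can have an RSB phase in a magnetic field in two dimensions. The phase has a non-trivial $P(q)$, overlap equivalence and the ratios $2/3$, which are the equilibrium signatures examined numerically in [1]. It needs no tuning of the temperature or the field. Among short-range Hamiltonians with bounded couplings, two is the smallest dimension in which this can happen.

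The scope of the result is limited in several ways. The couplings are designed and strongly correlated, although a random shift of the torus makes their law translation invariant. The breaking has one step, the constants are far from realistic, and we have not determined the order of the transition. We do not decide whether the model with i.i.d. couplings has a dAT line in $D=3$. If it has none, as the simulations suggest, the reason must involve the law of the couplings and cannot be the dimension alone.
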